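# On the Separating Polynomial Criterion for Unbiased Tests: A Sampling Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

McCormack showed that a closed null hypothesis in a multinomial model has a non-trivial unbiased test based on $n$ observations exactly when a polynomial of degree at most $n$ separates it from the alternative. We give a simpler proof of this theorem, in both its non-trivial and its strict form. The test draws one term of the polynomial at random and checks whether the shuffled sample begins with that term. Its power is computed in one line, without homogenization or a description of the set of power polynomials. Short proofs are also given for two applications of the theorem, to polytope hypotheses and to contingency tables of bounded rank.

## 1 Introduction

A modest thing to ask of a hypothesis test is that it reject more often under the alternative than under the null. For categorical data, McCormack [7, Thm 1] determined when this is possible: the hypotheses must be separated by a polynomial whose degree does not exceed the sample size. The substance of the theorem is the passage from a polynomial to a test.

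The only proof of the theorem known to us is the original one. It first identifies power functions with homogeneous polynomials whose coefficients lie in a box determined by multinomial coefficients. A separating polynomial is then homogenized, shifted by a large multiple of $(\sum_i\pi_i)^n$ to meet the lower bounds of the box, and multiplied by a small constant to meet the upper bounds.

In this article these steps are replaced by a single random draw. The polynomial is used term by term, as it is written. No coefficient bounds need to be verified, because the test is given as a procedure and its rejection probability automatically lies in $[0,1]$. The original proof is already short, and both proofs produce a power function that is affine in the polynomial, so the gain is in directness and not in a new class of tests.

The ingredients have precedents. Estimating a product of probabilities by a product of indicators goes back at least to Halmos [2], and the unbiasedly estimable functions in a multinomial model are well known to be the polynomials of degree at most $n$ [3]. Drawing a term with probability proportional to the absolute value of its coefficient is an idea from query complexity. There it links sign-representing polynomials to algorithms that beat a fair coin; see Buhrman, Vereshchagin and de Wolf [1] and Montanaro, Nishimura and Raymond [8, Sec 3]. Our proof carries that idea over to testing. Related recent work characterizes hypotheses that can be tested with a uniform gap in power [5], and describes sequential testability through estimable functionals of finite degree [9]. None of these results is assumed below.

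We also shorten two of the longest arguments in [7]. The non-existence of unbiased tests for a polytope with an interior corner, a phenomenon found for orthants by Lehmann [6], is reduced to the signs of one monomial. The minimum sample size for testing bounded rank is found without Gröbner bases or determinantal ideals.

Section 2 recalls the definitions. Section 3 contains the main theorem, the construction and the polytope application. Section 4 treats bounded rank. Complete proofs follow the references, and the proof of Theorem 1 is independent of the other two.

### 1.1 Notation

We write $[k]=\{1,\dots,k\}$ and let $\Delta=\Delta_{k-1}$ be the simplex of probability vectors $\pi=(\pi_1,\dots,\pi_k)$. Its interior and boundary are taken in its affine hull. Polynomials have real coefficients, and $\pi^x=\prod_i\pi_i^{x_i}$. A *word* is a finite sequence $w=(w_1,\dots,w_d)$ of elements of $[k]$, and $\pi_w=\pi_{w_1}\cdots\pi_{w_d}$. The empty word has $\pi_w=1$, and every sequence begins with it.

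## 2 Background on Tests and Their Power

Let $X$ be the vector of category counts of $n$ independent observations from $\pi\in\Delta$. The null hypothesis is a non-empty proper subset $\mathcal P_0$ of $\Delta$, and the alternative is $\mathcal P_A=\Delta\setminus\mathcal P_0$.

**Definition 1 (Test and power).** A test is a function $\phi$ from count vectors to $[0,1]$. Its power function is

$$
\beta_\phi(\pi)=E_\pi\,\phi(X)=\sum_{x_1+\dots+x_k=n}\phi(x)\binom nx\pi^x. \tag{1}
$$

Any rule that accepts or rejects using the counts and independent randomness defines a test, with $\phi(x)$ the probability of rejecting on input $x$. The power is then the overall probability of rejection.

**Definition 2 (Unbiasedness).** A test is *unbiased* if $\beta_\phi(\pi)\le\beta_\phi(\pi')$ whenever $\pi\in\mathcal P_0$ and $\pi'\in\mathcal P_A$. It is *non-trivial unbiased* (NTUB) if in addition $\beta_\phi$ is not constant. It is *strictly unbiased* (SUB) if all these inequalities are strict.

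Every SUB test is NTUB. The least $n$ for which an NTUB or SUB test exists is called the NTUB or SUB *threshold*.

## 3 The Existence of Unbiased Tests by Sampling

**Theorem 1** (McCormack [7, Thm 1])**.** *Let $\mathcal P_0$ be closed and let the sample size be $n$.*

1. *An NTUB test exists if and only if some polynomial $f$ of degree at most $n$, non-constant on $\Delta$, satisfies $f\le0$ on $\mathcal P_0$ and $f\ge0$ on $\mathcal P_A$.*
2. *A SUB test exists if and only if some such $f$ satisfies $f>0$ on $\mathcal P_A$, that is, $\mathcal P_0=\{\pi\in\Delta:f(\pi)\le0\}$.*

The observation behind the proof is that the monomial $\pi_w$ is the probability that an independent sample begins with $w$. Write $f=\sum_wc_w\pi_w$, scaled so that $\sum_w|c_w|=1$, and proceed as follows.

1. List the observations in random order, and draw a word $w$ with probability $|c_w|$.
2. If the list begins with $w$, reject when $c_w>0$ and accept when $c_w<0$.
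3. Otherwise toss a fair coin.

This test has power $(1+f)/2$ and so has level $1/2$. Multiplying it by $2\alpha$ gives any smaller level $\alpha>0$.

**Example 1.** Take $k=n=2$, $\mathcal P_0=\{\pi_1=\tfrac12\}$ and $f=\tfrac19(2\pi_1-1)^2=\tfrac19-\tfrac49\pi_1+\tfrac49\pi_1^2$. The empty word and the words $(1)$ and $(1,1)$ are drawn with probabilities $\tfrac19,\tfrac49,\tfrac49$. For $X_1=0,1,2$ the rule rejects with probabilities $\tfrac59,\tfrac49,\tfrac59$. Its power is $\tfrac12+\tfrac1{18}(2\pi_1-1)^2$.

Theorem 1 also rules out tests. A monomial cannot be negative in exactly one quadrant of the plane, and this prevents a polytope hypothesis from having a corner inside the simplex.

**Theorem 2** (McCormack [7, Thm 2])**.** *Let $\mathcal P_0=\{\pi\in\Delta:\ell_i(\pi)\ge0,\ i\in[m]\}$ have dimension $k-1$, where the $\ell_i$ are affine. Assume that the hyperplanes $H_i=\{\ell_i=0\}$ of the affine hull of $\Delta$ are distinct and meet $\operatorname{int}\Delta$, and that each $F_i=H_i\cap\mathcal P_0$ has dimension $k-2$. If $F_i\cap F_j\subseteq\partial\Delta$ for all $i\ne j$, then a SUB test exists for $n=m$. Otherwise there is no NTUB test for any $n$.*

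## 4 Computing the Threshold for Bounded Rank

Now let the categories be the cells of a $p\times q$ table, so that $\pi$ is a matrix. The hypothesis $\operatorname{rank}\pi<r$ is non-empty and proper exactly when $2\le r\le\min(p,q)$. The case $r=2$ is independence.

**Theorem 3** (McCormack [7, Thm 7])**.** *For $2\le r\le\min(p,q)$, the NTUB and SUB thresholds of $\mathcal P_0=\{\pi\in\Delta_{pq-1}:\operatorname{rank}\pi<r\}$ both equal $2r$. A SUB test with $n=2r$ is obtained from the sum of the squared $r\times r$ minors.*

The lower bound in [7] computes the vanishing ideal of $\mathcal P_0$ with a Gröbner basis, applies a theorem on principal ideals, and finishes by antisymmetrization. We instead split the power polynomial according to its degrees in the rows, a standard device (see for example [4]). With fewer than $2r$ observations, at most $r-1$ rows are observed twice. Non-negativity forces the leading piece to be monotone in the remaining rows, and this is enough to make it vanish.

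## 5 Conclusion

A separating polynomial can be read directly as instructions for an unbiased test. The construction needs only that each monomial be the probability of an observable event. It therefore applies to several independent multinomial samples as well: shuffle each sample separately, and bound the degree in each probability vector by the corresponding sample size. The resulting tests may have little power, and the questions about uniformly most powerful unbiased tests raised in [7] are not addressed here.

## Supplementary Material: Proofs

### Theorem 1 (Separating polynomial criterion)

*Proof.* Given an NTUB test $\phi$, put $f=\beta_\phi-\max_{\mathcal P_0}\beta_\phi$. By (1) this is a polynomial of degree at most $n$. It is non-constant on $\Delta$ and non-positive on $\mathcal P_0$. The maximum is attained because $\mathcal P_0$ is compact, so $f\ge0$ on $\mathcal P_A$, with strict inequality if $\phi$ is SUB.

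Conversely, given $f$, write $f=\sum_wc_w\pi_w$ over words of length at most $n$. Divide by a positive constant so that $\sum_w|c_w|=1$. From the counts, list the $n$ observations in uniformly random order. A shuffled i.i.d. sample is again i.i.d., so the list begins with a given word $w$ with probability $\pi_w$.

Independently, draw $w$ with probability $|c_w|$. If the list begins with $w$, reject when $c_w>0$ and accept when $c_w<0$. Otherwise toss a fair coin. The power of this test is

$$
\sum_w|c_w|\,\frac{1+\operatorname{sign}(c_w)\,\pi_w}{2}=\frac{1+f(\pi)}2 .
$$

This is non-constant, at most $\tfrac12$ on $\mathcal P_0$ and at least $\tfrac12$ on $\mathcal P_A$, so the test is NTUB. If $f>0$ on $\mathcal P_A$, the power exceeds $\tfrac12$ there and the test is SUB. ∎

### Theorem 2 (Polytope hypotheses)

*Proof.* Suppose first that $F_i\cap F_j\subseteq\partial\Delta$ for all $i\ne j$. For this half we follow the argument of [7]. Since $H_i$ meets $\operatorname{int}\Delta$, the set $H_i\cap\partial\Delta$ has smaller dimension than $F_i$. We can therefore pick $p_i\in F_i\cap\operatorname{int}\Delta$, and by assumption $\ell_j(p_i)>0$ for $j\ne i$.

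The polynomial $f=-\prod_i\ell_i$ is non-positive on $\mathcal P_0$. Let $\pi\in\mathcal P_A$, say with $\ell_1(\pi)<0$. By Theorem 1 it suffices to show that $\ell_j(\pi)>0$ for all $j>1$. If not, $\min_{j>1}\ell_j$ vanishes at some point $y$ of the half-open segment $[\pi,p_1)$. Say $\ell_2(y)=0$, and note that $\ell_1(y)<0$. On the segment $[y,p_2]$ we have $\ell_2=0$ and $\ell_j\ge0$ for $j>2$, while $\ell_1$ has a zero strictly between the endpoints. That zero lies in $F_1\cap F_2\cap\operatorname{int}\Delta$, a contradiction.

Now suppose that $F_i\cap F_j$ meets $\operatorname{int}\Delta$ for some $i\neq j$. In a polytope, every face of codimension at least two lies in a face of codimension two, and every face of codimension two lies in exactly two facets [10, Thm 2.7]. Hence some face of $\mathcal P_0$ of codimension two meets $\operatorname{int}\Delta$, and so does its relative interior. Around a point of the latter intersection there are affine coordinates $(u,v,z)\in\mathbb R\times\mathbb R\times\mathbb R^{k-3}$ and an open cube, centred at the origin and contained in $\Delta$, in which $\mathcal P_0$ is $\{u\ge0,\ v\ge0\}$.

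If an NTUB test exists, take $f$ from Theorem 1. Since $f$ cannot vanish on the whole cube, we can fix $z$ in its range so that $g(u,v)=f(u,v,z)$ is a non-zero polynomial. Let $cu^av^b$ be the non-zero term of $g$ with $(a,b)$ lexicographically least, and let $N>\deg g$. For $s,t\in\{\pm1\}$,

$$
\lim_{\varepsilon\downarrow0}\varepsilon^{-(Na+b)}\,g(s\varepsilon^N,t\varepsilon)=c\,s^at^b .
$$

By separation, these four non-zero numbers are negative for $s=t=1$ and positive otherwise. Their product is $c^4>0$, a contradiction. ∎

### Theorem 3 (Bounded rank)

*Proof.* The sum of the squared $r\times r$ minors has degree $2r$, vanishes on $\mathcal P_0$ and is positive on $\mathcal P_A$. Theorem 1 turns it into a SUB test with $n=2r$.

It remains to show that an unbiased test $\phi$ with $n<2r$ has constant power. Let $\alpha=\max_{\mathcal P_0}\beta_\phi$. The set $\mathcal P_A$ is dense in the simplex, because $\mathcal P_0$ is the zero set of a polynomial that does not vanish identically there. Hence $\beta_\phi\ge\alpha$ on the simplex, with equality on $\mathcal P_0$. The polynomial

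$$
h(\pi)=\sum_x(\phi(x)-\alpha)\binom nx\pi^x
$$

is homogeneous and equals $\beta_\phi-\alpha$ on the simplex. It therefore has the following property:

$(*)$ *it is non-negative on matrices with positive entries, and zero on those among them of rank less than $r$.*

Suppose $h\ne0$. Write $h=\sum_dh_d$, where $h_d$ is homogeneous of degree $d_i$ in row $i$ and $\sum_id_i=n$. The integers $e(d)=\sum_id_i(n+1)^i$ are distinct. Let $g=h_d$ be the non-zero piece with the least $e(d)$. If $D_\varepsilon$ multiplies row $i$ by $\varepsilon^{(n+1)^i}$, then

$$
g(\pi)=\lim_{\varepsilon\downarrow0}\varepsilon^{-e(d)}\,h(D_\varepsilon\pi).
$$

Since $D_\varepsilon$ preserves positivity and rank, $g$ also satisfies $(*)$.

As $n<2r$, at most $r-1$ of the $d_i$ exceed $1$. Reorder the rows so that $d_i\le1$ for $i\ge r$. With the other rows fixed and positive, $g$ is constant or linear in such a row. Being non-negative, it is non-decreasing in each entry of that row.

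Take any positive matrix $\pi$. Replace rows $r,\dots,p$, one at a time, by a multiple of the first row that dominates them entrywise. The resulting positive matrix $\pi'$ has rank less than $r$, so

$$
0\le g(\pi)\le g(\pi')=0 .
$$

Thus $g$ vanishes on an open set, contradicting $g\ne0$. Hence $h=0$ and $\beta_\phi$ is constant. ∎
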